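\documentclass[11pt,reqno]{amsart}
\usepackage[body={7in,9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gap labels and Hall conductances]{Gap labels and Hall conductances over the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a converse of the gap labelling theorem for magnetic Schr\"odinger operators on the hyperbolic plane which are periodic under a cocompact Fuchsian group $\Gamma$. Each spectral gap of such an operator is labelled by a class of positive trace in the $K$-theory of a twisted group $C^*$-algebra. Fix a smooth periodic magnetic field whose flux exceeds $1+|\chi|/2$, where $\chi$ is the Euler characteristic of $\Gamma$. We show that every class of positive trace labels an open gap for some smooth scalar potential. In particular, all the Hall conductances allowed by the theorems of Carey, Hannabuss, Mathai and McCann and of Marcolli and Mathai are attained. For a constant field, we show that arbitrarily weak potentials, supported in any prescribed invariant open set, split any Landau level into bands with any admissible list of classes.
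\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{Intro}
We first describe the operators and the invariants that will be studied. Let $\HH=\{z=x+iy:y>0\}$ be the hyperbolic plane, with distance $d(z,w)$, area measure $d\mu=y^{-2}dx\,dy$ and Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. We write $L^2=L^2(\HH,d\mu)$. Let $\Gamma\subset \mathrm{PSL}(2,\mathbb R)$ be a cocompact Fuchsian group, possibly with torsion, and let $F$ be a fundamental polygon. Then $\mu(F)=2\pi|\chi|$, where $\chi\in\mathbb Q$ is the orbifold Euler characteristic. Let $\ell$ be the least common multiple of the orders of the finite subgroups of $\Gamma$. We denote by $\V$ the space of real $\Gamma$-invariant smooth functions on $\HH$. Throughout, $\Omega$ is an arbitrary nonempty $\Gamma$-invariant open set, and $\V(\Omega)$ consists of the functions in $\V$ supported in $\Omega$.

For $B\in\mathbb R$ and $\varphi\in\V$, let
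$$H_{B,\varphi}=y^2\Big[\Big(-i\partial_x-\frac By+\partial_y\varphi\Big)^2+\big(-i\partial_y-\partial_x\varphi\big)^2\Big].$$
This is the magnetic Laplacian with field $b=B+\Delta\varphi$, and every field $b\in\V$ is of this form. Its \emph{flux} is
$$\theta=\frac1{2\pi}\int_Fb\,d\mu=B|\chi|.$$
We call $H_{B,\varphi}+V$, with $V\in\V$, a \emph{periodic Hamiltonian}. It is essentially self-adjoint on $C_c^\infty(\HH)$. For a constant field we write $H_B=H_{B,0}$. When $B>\frac12$, the spectrum of $H_B$ consists of the half-line $[B^2+\frac14,\infty)$ and the isolated eigenvalues
$$E_q=(2q+1)B-q(q+1),\qquad q\in\mathbb Z,\quad 0\leqslant q<B-\tfrac12,$$
see \cite{CH}. These are the \emph{Landau levels}. Let $P_q$ be the corresponding eigenprojections, and put
$$\nu_q=\big(B-q-\tfrac12\big)|\chi|.$$

For $g\in\mathrm{PSL}(2,\mathbb R)$, choose a continuous branch $\vartheta_g$ of the argument of the derivative $(g^{-1})'$, with $\vartheta_1=0$. The \emph{magnetic translation} $U_g=U_g^B$ is the unitary operator
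$$U_g\psi(z)=e^{iB\vartheta_g(z)}\psi(g^{-1}z).$$
The operators $U_\gamma$, $\gamma\in\Gamma$, commute with all the Hamiltonians $H_{B,\varphi}+V$, and $U_\gamma U_{\gamma'}=\sigma(\gamma,\gamma')U_{\gamma\gamma'}$ for a unimodular $2$-cocycle $\sigma$. Their commutant $\mathcal M$ carries the faithful normal semifinite trace $\tau(a)=\operatorname{Tr}(1_Fa1_F)$. For compactly supported $\xi,\eta\in L^2$, let
$$\Theta(\xi,\eta)=\sum_{\gamma\in\Gamma}(U_\gamma\xi)\otimes(U_\gamma\eta),\qquad\text{where }(\xi\otimes\eta)\psi=\langle\psi,\eta\rangle\xi .$$
The sum converges strongly. The closed linear span $\A=\A^B$ of these operators is the \emph{algebra of observables}. It is isomorphic to $C_r^*(\Gamma,\overline\sigma)\otimes\mathcal K$, where $\mathcal K$ denotes the compact operators.

Let $H$ be a periodic Hamiltonian and $E\in\mathbb R\setminus\spec(H)$. Then the Fermi projection $1_{(-\infty,E)}(H)$ belongs to $\A$. Its class
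$$[H,E]\in K_0(\A)$$
is the \emph{label} of the gap containing $E$. The number $\tau([H,E])$ is the integrated density of states. It is positive unless $E$ lies below the spectrum. The \emph{Hall index} of a projection $Q\in\A$ is
\begin{equation}\label{Ch}
\Ch(Q)=-\ind\big(QuQ|_{QL^2}\big),\qquad u(z)=\frac{z-i}{z+i}.
\end{equation}
This is the hyperbolic version of the index that computes the Hall conductance in \cite{ASS,BES}. It also depends only on the class of $Q$.

Spectral gaps in this setting have been studied since the 1990s. In 1998, Carey, Hannabuss, Mathai and McCann \cite{CHMM} computed $K_0(\A)$ for surface groups of genus $g$. They showed that in a gap the integrated density of states lies in $\mathbb Z+\theta\mathbb Z$ and the Kubo conductance lies in $(2g-2)\mathbb Z$. Marcolli and Mathai \cite{MM1,MM2} extended the theory to groups with torsion. There the conductance lies in $|\chi|\mathbb Z$, and they proposed this as a model for fractional quantum numbers. These theorems only exclude labels. They do not say which of the remaining labels belong to an open gap of a Schr\"odinger operator, a distinction recently emphasized by Rayan \cite{Rayan}.

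Much less is known about the existence of gaps. For a fixed field, the Landau levels supply finitely many gaps, all of positive Hall index. Mathai and Shubin \cite{MS} produced arbitrarily many gaps by means of strong Morse type potentials. Kordyukov, Mathai and Shubin \cite{KMS} then proved that the Hall conductance vanishes in these gaps. Numerical work on hyperbolic tilings \cite{MVV} finds some gaps, but not the rich structure of the Euclidean Hofstadter butterfly. As far as we know, it was open whether infinitely many values of the Hall conductance can occur for one magnetic field.

In this paper, we determine the set of labels that occur whenever $\theta>1+\frac{|\chi|}2$, which for a surface of genus $g$ means $\theta>g$. For every such field we prove that
\begin{equation}\label{converse}
\big\{[H_{B,\varphi}+V,E]:\ V\in\V,\ E\notin\spec(H_{B,\varphi}+V)\big\}=\{0\}\cup\{x\in K_0(\A):\tau(x)>0\}.
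\end{equation}
For a constant field we also determine how a Landau level can split under weak potentials. In particular, no smallness condition on the potential bounds the Hall index when $\nu_0>1/\ell$, or the number of gaps when the flux is irrational. The potential depends on the prescribed labels. Thus we make no claim about the generalized Ten Martini problem of \cite{MM1}, which concerns a single operator.

The difficulty is that a scalar potential is a very special perturbation. Abstract methods produce projections in $\A$, but they give no control over the differential operator. We bridge this by showing that Toeplitz operators with invariant symbols are norm dense in $P_0\A P_0$. The proof uses the polarization of lattice sums of reproducing kernels, which is due to Xia \cite{Xia} and was formulated for closed subspaces by Wu and Zhao \cite[Proposition 4.1]{WZ}. Related density theorems are in \cite{Fulsche,DM}, and the von Neumann algebra version goes back to R\u{a}dulescu \cite{Rad}. On the higher Landau levels density can fail, and we show that it is restored by a unitary conjugation. The projections themselves come from the comparison theorem of Raum, Thiel and Vilalta \cite{RTV}, which builds on \cite{AGKP}.

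The paper is arranged as follows. Section \ref{Inv} computes the invariants of the basic projections in $\A$. Section \ref{Toe} treats compressions of potentials to a Landau level, see Theorem \ref{density}. In Section \ref{Weak} we prescribe the splitting of a Landau level, see Theorem \ref{weak}. In Section \ref{All} we add narrow potential wells and obtain \eqref{converse}, see Theorem \ref{all}.

\section{Invariants of the algebra of observables}\label{Inv}
This section collects the facts about $\A$ and the Landau levels that we need. They are essentially known, and we give the short proofs in our normalization. The outcome is the following supply of classes.

\begin{prop}\label{classes}
Let $B>\frac12$. Then $\tau(P_q)=\nu_q$ and $\Ch(P_q)=1$. For all $c,k\in\mathbb Z$ there is $x\in K_0(\A)$ such that
$$\tau(x)=c\nu_0+\frac k\ell\qquad\text{and}\qquad\Ch(x)=c.$$
\end{prop}

Identify $\ell^2(\Gamma)\otimes L^2(F)$ with $L^2$ by $\delta_\gamma\otimes\xi\mapsto U_\gamma\xi$. For $\xi,\eta\in L^2(F)$ and $\alpha\in\Gamma$, the operator $\Theta(\xi,U_\alpha\eta)$ is the tensor product of a twisted right translation of $\ell^2(\Gamma)$ with the rank one operator $\xi\otimes\eta$. Hence
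$$\A=C_r^*(\Gamma,\overline\sigma)\otimes\mathcal K(L^2(F)),$$
and $\A$ is strongly dense in $\mathcal M$, see \cite[Section 1]{KMS}. In particular, $K_0(\A)$ consists of the differences of classes of projections in $\A$. Every nontrivial conjugacy class of $\Gamma$ is infinite, so $\mathcal M$ is a factor of type $\mathrm{II}_\infty$. If $h$ is a bounded invariant function, then $h\Theta(\xi,\eta)=\Theta(h\xi,\eta)$. Thus $h\A\subset\A$ and $\A h\subset\A$.

\begin{lem}\label{calculus}
If $H$ is a periodic Hamiltonian and $f\in C_0(\mathbb R)$, then $f(H)\in\A$.
\end{lem}
\begin{proof}
Choose $C$ with $H+C\geqslant0$. By uniform approximation we may assume that $f(H)=f_1(\sqrt{H+C})$, where $f_1$ is even and $\widehat f_1\in C_c^\infty(\mathbb R)$. By the finite propagation speed of the wave equation, the range of $f(H)1_F$ is supported in finitely many translates of $F$. By elliptic regularity and Rellich's theorem, $f(H)1_F$ is compact. Since $f(H)\in\mathcal M$, it is a finite sum of tensor products of twisted right translations with compact operators.
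\end{proof}

\begin{lem}\label{index}
Formula \eqref{Ch} defines a homomorphism $\Ch:K_0(\A)\to\mathbb Z$. If some point of $\HH$ has a stabilizer of order $m$, then $\A$ contains a projection with trace $1/m$ and Hall index $0$.
\end{lem}
\begin{proof}
Let $\xi$ be supported in a compact set $K$, and define $S_\xi:\ell^2(\Gamma)\to L^2$ by $S_\xi\delta_\gamma=U_\gamma\xi$. The sets $\gamma K$ have bounded overlap. Hence $\|S_\xi\|\leqslant C_K\|\xi\|$, and $\Theta(\xi,\eta)=S_\xi S_\eta^*$. As $\gamma\to\infty$, the Euclidean diameter of $u(\gamma K)$ tends to $0$ and $|u(\gamma i)|\to1$. So, with $Z=\operatorname{diag}(u(\gamma i))$, the operators
$$uS_\xi-S_\xi Z,\qquad \overline uS_\xi-S_\xi Z^*,\qquad(1-|u|^2)S_\xi$$
are compact. Therefore $[u,a]$ and $(1-|u|^2)a$ are compact for every $a\in\A$. It follows that the operator in \eqref{Ch} is Fredholm, and that its index is additive and invariant under Murray--von Neumann equivalence.

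Let $z_0$ have a stabilizer of order $m$, generated by $\gamma_0$. Take a disc centered at $z_0$ whose translates are equal or disjoint. Since $U_{\gamma_0}^m$ is a scalar, $U_{\gamma_0}$ has a unit eigenvector $\xi$ supported in this disc. Then $e=\frac1m\Theta(\xi,\xi)$ is a projection of trace $1/m$. Its range has an orthonormal basis of functions with disjoint supports. In this basis $eue$ is diagonal, so its index is $0$.
\end{proof}

When $m=1$, we denote the class of $\Theta(\xi,\xi)$ by $\mathbf e$. It does not depend on the choices, because $\Theta(\xi,\xi')$ is a partial isometry between any two such projections.

Next we recall the Maass operators
$$R_s=2iy\partial_z+s,\qquad L_s=-2iy\partial_{\overline z}-s,\qquad s\in\mathbb R.$$
The formal adjoint of $R_s$ is $-L_{s+1}$, and direct computation gives
\begin{equation}\label{Maass}
-L_{s+1}R_s=H_s+s,\qquad -R_{s-1}L_s=H_s-s,\qquad R_sU_g^s=U_g^{s+1}R_s .
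\end{equation}
For $\beta>\frac12$, the lowest eigenspace of $H_\beta$ is therefore the weighted Bergman space
$$\mathcal H_\beta=\{y^\beta f\in L^2: f\text{ is holomorphic}\}.$$
We denote its orthogonal projection by $P$. It has the orthogonal basis $\psi_n=y^\beta(z+i)^{-2\beta}u^n$, $n\geqslant0$, and its reproducing kernel $k_\beta$ satisfies
\begin{equation}\label{kernel}
|k_\beta(z,w)|=\frac{2\beta-1}{4\pi}\Big(\cosh\frac{d(z,w)}2\Big)^{-2\beta}.
\end{equation}

\begin{lem}\label{J}
Let $0\leqslant q<B-\frac12$ and $\beta=B-q$. There is $c_q>0$ such that
$$J=c_qR_{B-1}\cdots R_{\beta+1}R_\beta P$$
is a partial isometry with $J^*J=P$, $JJ^*=P_q$ and $JU_g^\beta=U_g^BJ$. The map $a\mapsto JaJ^*$ is a trace preserving isomorphism from $P\A^\beta P$ onto $P_q\A^BP_q$.
\end{lem}
\begin{proof}
Let $R$ be the closure of $R_s|_{C_c^\infty}$. By \eqref{Maass} and essential self-adjointness, $R^*R=H_s+s$ and $RR^*=H_{s+1}-s-1$. Let $E$ be an eigenvalue of $H_s$ with $E+s>0$. The polar decomposition shows that $R$ intertwines the eigenprojections of $H_s$ at $E$ and of $H_{s+1}$ at $E+2s+1$, and that $(E+s)^{-1/2}R$ is unitary between their ranges. Applying this $q$ times, starting from $E=s=\beta$, gives the first assertion. It also gives, for $\xi\in C_c^\infty(\HH)$,
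$$J\xi=P_q\big(c_qR_{B-1}\cdots R_\beta\xi\big),\qquad J^*\xi=P\big((-1)^qc_qL_{\beta+1}\cdots L_B\xi\big).$$
The functions in parentheses have compact support. The operators $\Theta(\xi,\eta)$ with $\xi,\eta\in C_c^\infty(\HH)$ span a dense subspace, so $J\A^\beta J^*\subset P_q\A^BP_q$ and $J^*\A^BJ\subset P\A^\beta P$. Finally, let $a\geqslant0$ and $X=Ja^{1/2}$. Since $X$ intertwines the magnetic translations,
$$\tau(XX^*)=\sum_\gamma\|1_FX1_{\gamma F}\|_{HS}^2=\sum_\gamma\|1_{\gamma^{-1}F}X1_F\|_{HS}^2=\tau(X^*X).$$
Thus the trace is preserved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
By Lemma \ref{J} and \eqref{kernel}, $\tau(P_q)=\frac{2\beta-1}{4\pi}\mu(F)=\nu_q$. Let $g$ be the rotation about $i$ for which $u\circ g^{-1}=\zeta u$, where $|\zeta|=1$ and $\zeta$ is not a root of unity. Then $U_g^\beta\psi_n=\zeta_0\zeta^n\psi_n$ for a constant $\zeta_0$. Hence $J\psi_n$ is an eigenvector of $U_g^B$ with eigenvalue $\zeta_0\zeta^n$, and $P_quJ\psi_n$ is a multiple of $J\psi_{n+1}$. So $P_quP_q$ is the product of a unilateral shift and a diagonal operator. As it is Fredholm, its index is $-1$.

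The numbers $1/m$ in Lemma \ref{index} generate the group $\frac1\ell\mathbb Z$. We obtain $x$ by adding to $c[P_0]$ an integer combination of the classes constructed in that lemma.
\end{proof}

\section{Toeplitz operators on the Landau levels}\label{Toe}
In this section we fix $0\leqslant q<B-\frac12$ and write $\beta=B-q$ and $\A_q=P_q\A P_q$. Our aim is the following theorem.

\begin{thm}\label{density}
Let $a\in\A_q$ be self-adjoint and $\varepsilon>0$. There are a unitary $v\in\A_q$ and a potential $V\in\V(\Omega)$ such that
$$\|P_qVP_q-vav^*\|<\varepsilon .$$
If $q=0$, one can take $v$ to be the identity of $\A_q$.
\end{thm}

The proof has three steps.
\begin{itemize}
\item[(1)] On the lowest level, the compressions of potentials are dense (Proposition \ref{lowest}).
\item[(2)] On a higher level, their closed span is cut out by finitely many trace conditions (Proposition \ref{higher}).
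\item[(3)] A suitable unitary conjugate of $a$ nearly satisfies these conditions (Lemma \ref{mixing}).
\end{itemize}

For a bounded invariant function $h$, let $T_h=PhP$ be the Toeplitz operator on $\mathcal H_\beta$. It belongs to the $C^*$-algebra $\mathcal T=P\A^\beta P$.

\begin{prop}\label{lowest}
The complex linear span of $\{T_V:V\in\V(\Omega)\}$ is norm dense in $\mathcal T$. Moreover, for every $\omega\in\mathcal T^*$ there is a real analytic invariant function $\widetilde\omega$ such that
\begin{equation}\label{symbol}
\omega(T_V)=\int_FV\widetilde\omega\,d\mu,\qquad V\in\V,
\end{equation}
and the linear map $\omega\mapsto\widetilde\omega$ is injective.
\end{prop}
\begin{proof}
For $z\in\HH$, define $\Lambda(z):\mathcal H_\beta\to\ell^2(\Gamma)$ by
$$\Lambda(z)\psi=\big(y^{-\beta}(U_\gamma^*\psi)(z)\big)_{\gamma\in\Gamma},\qquad U_\gamma=U_\gamma^\beta.$$
Each coordinate is holomorphic in $z$. Let $K$ be compact and let $K'$ be a compact neighborhood of $K$. The mean value inequality and the bounded overlap of the sets $\gamma K'$ give
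$$\|\Lambda(z)\psi\|^2\leqslant C\sum_\gamma\int_{\gamma K'}|\psi|^2d\mu\leqslant C'\|\psi\|^2,\qquad z\in K.$$
Hence $\Lambda$ is holomorphic in the operator norm. The operator
$$\Phi(z,w)=\Lambda(w)^*\Lambda(z)$$
is thus a norm holomorphic function of $(z,\overline w)$.

Let $V_0\in C_c^\infty(\HH)$ be real and $V=\sum_\gamma V_0\circ\gamma^{-1}$. Every element of $\V$ has this form. Since $V=\sum_\gamma U_\gamma V_0U_\gamma^*$, we have
\begin{equation}\label{diag}
T_V=\int_\HH V_0(z)\,y^{2\beta}\,\Phi(z,z)\,d\mu(z).
\end{equation}
For compactly supported $\eta$ we have $S_\eta^*\psi=\int\overline{\eta(z)}y^\beta\Lambda(z)\psi\,d\mu(z)$ on $\mathcal H_\beta$. Therefore
\begin{equation}\label{offdiag}
P\Theta(\xi,\eta)P=\int_\HH\int_\HH\xi(w)\overline{\eta(z)}\,(\operatorname{Im}z\operatorname{Im}w)^\beta\,\Phi(z,w)\,d\mu(z)d\mu(w).
\end{equation}
Both integrals converge in norm.

Let $\mathcal S\subset\mathcal T$ be the closure of the span in the statement. Letting $V_0$ approximate a point mass in \eqref{diag}, we get $\Phi(z,z)\in\mathcal S$ for $z\in\Omega$. Let $\omega$ be a bounded functional on $\mathcal B(\mathcal H_\beta)$ that annihilates $\mathcal S$. Then $\omega(\Phi(z,w))$ is holomorphic in $(z,\overline w)$ and vanishes for $z=w\in\Omega$. All its Taylor coefficients at such a point vanish, so it is identically zero. By the Hahn--Banach theorem, $\Phi(z,w)\in\mathcal S$ for all $z,w\in\HH$. Now \eqref{offdiag} gives $\mathcal S=\mathcal T$.

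For $\omega\in\mathcal T^*$, put $\widetilde\omega(z)=y^{2\beta}\omega(\Phi(z,z))$. This function is real analytic, and $\omega(T_V)=\int V_0\widetilde\omega\,d\mu$ by \eqref{diag}. Replacing $V_0$ by $V_0\circ\gamma$ does not change $V$. So $\widetilde\omega$ is invariant and \eqref{symbol} holds. Injectivity follows from the density just proved.
\end{proof}

Compressions to a higher level are Toeplitz operators with a differentiated symbol.

\begin{lem}\label{poly}
There is a real polynomial $\pi_q$ of degree $q$, with $\pi_q(0)=1$, such that
$$J^*VJ=T_{\pi_q(\Delta)V},\qquad V\in\V.$$
\end{lem}
\begin{proof}
Let $f,g\in\mathcal H_\beta$. Put $f_j=R_{\beta+j-1}\cdots R_\beta f$, and define $g_j$ in the same way. We omit the subscripts of the Maass operators, which are determined by the weights. By \eqref{Maass},
$$Lf_0=0,\qquad Lf_{j+1}=-\alpha_jf_j,\qquad\alpha_j=(j+1)(2\beta+j).$$
Both families of operators obey the Leibniz rule, in the form $R_{s+t}(fg)=(R_sf)g+fR_tg$. Also $\overline{R_sg}=L_{-s}\overline g$ and $\Delta=L_1R_0$. Hence
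\begin{align*}
\Delta(f_j\overline{g_j})&=Rf_j\,\overline{Rg_j}+(LRf_j)\overline{g_j}+f_j\overline{RLg_j}+Lf_j\,\overline{Lg_j}\\
&=f_{j+1}\overline{g_{j+1}}-(\alpha_j+\alpha_{j-1})f_j\overline{g_j}+\alpha_{j-1}^2f_{j-1}\overline{g_{j-1}},
\end{align*}
where $\alpha_{-1}=0$. By induction, $Jf\,\overline{Jg}=\pi_q(\Delta)(f\overline g)$ for a real polynomial $\pi_q$ of degree $q$ which does not depend on $f$ and $g$.

Write $V=\sum_\gamma V_0\circ\gamma^{-1}$ with $V_0\in C_c^\infty(\HH)$, and integrate by parts in each term. Since $f\overline g$ and $Jf\,\overline{Jg}$ are integrable, dominated convergence gives $\langle VJf,Jg\rangle=\langle(\pi_q(\Delta)V)f,g\rangle$. The choice $V=1$ shows that $\pi_q(0)=1$.
\end{proof}

Let $\mathcal N$ be the space of complex invariant smooth functions $h$ with $\pi_q(\Delta)h=0$. Since $\Gamma$ is cocompact, $\mathcal N$ is spanned by finitely many eigenfunctions of $\Delta$. Their eigenvalues are nonzero, so $\int_Fh\,d\mu=0$. As $k_\beta(z,z)$ is constant, we get
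\begin{equation}\label{tracezero}
\tau(T_h)=0,\qquad h\in\mathcal N.
\end{equation}
The space $\mathcal N$ can be nonzero. For example, $\pi_1(t)=1+t/(2\beta)$, so for $q=1$ this happens exactly when $2(B-1)$ is an eigenvalue of $-\Delta$ on $\Gamma\backslash\HH$.

\begin{prop}\label{higher}
The closed complex linear span of $\{P_qVP_q:V\in\V(\Omega)\}$ is
$$\big\{a\in\A_q:\ \tau(aJT_hJ^*)=0\ \text{ for all }h\in\mathcal N\big\}.$$
\end{prop}
\begin{proof}
Let $\mathcal W\subset\mathcal T^*$ be the annihilator of $\{T_{\pi_q(\Delta)V}:V\in\V(\Omega)\}$. For $h\in\mathcal N$, put $\omega_h(a)=\tau(aT_h)$. By Lemmas \ref{J} and \ref{poly} and the Hahn--Banach theorem, it suffices to show that $\mathcal W=\{\omega_h:h\in\mathcal N\}$.

By \eqref{symbol}, a functional $\omega$ is in $\mathcal W$ if and only if $\pi_q(\Delta)\widetilde\omega=0$ on $\Omega$. By real analyticity, this is equivalent to $\widetilde\omega\in\mathcal N$. Since $\omega\mapsto\widetilde\omega$ is injective, $\dim\mathcal W\leqslant\dim\mathcal N$.

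For $h\in\mathcal N$, the formula $\omega_h(T_V)=\tau(VPhP)$ gives
$$\widetilde{\omega_h}(z)=\int_\HH|k_\beta(z,w)|^2h(w)\,d\mu(w).$$
By \eqref{kernel}, this is convolution with an integrable radial function. The mean of an eigenfunction of $\Delta$ over a circle equals its value at the center times a factor depending only on the radius and the eigenvalue. So the convolution maps each bounded eigenfunction to a multiple of itself. Thus $\widetilde{\omega_h}\in\mathcal N$ and $\omega_h\in\mathcal W$.

Suppose that $\omega_h=0$. Then $\tau(T_h^*T_h)=0$, so $T_h=0$. Hence the finite measure $h|\psi_0|^2d\mu$ annihilates all the functions $u^m\overline u^{\,n}$, and $h=0$ by the Stone--Weierstrass theorem. The map $h\mapsto\omega_h$ is therefore injective, and a comparison of dimensions finishes the proof.
\end{proof}

The last step is a standard mixing property of $\mathrm{II}_1$ factors.

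\begin{lem}\label{mixing}
Let $a\in\A_q$ be self-adjoint, let $b_1,\dots,b_r\in\A_q$ have trace zero, and let $\delta>0$. There is a unitary $v\in\A_q$ such that $|\tau(vav^*b_j)|<\delta$ for all $j$.
\end{lem}
\begin{proof}
The strong closure $\mathcal M_q=P_q\mathcal MP_q$ of $\A_q$ is a $\mathrm{II}_1$ factor. Let $\tr=\tau/\nu_q$ and $\|b\|_2=\tr(b^*b)^{1/2}$. Refine the spectral resolution of $a$ to a continuous chain of projections, and cut this chain into $N$ consecutive pieces of equal trace. These $N$ projections are equivalent, so they are the diagonal of a unital subalgebra $\mathcal D_N\cong M_N(\mathbb C)$. Let $a_N$ be the orthogonal projection of $a$ onto their linear span. Then $\|a_N\|_2\leqslant\|a\|$ and $\|a-a_N\|_2\to0$ as $N\to\infty$.

The orthogonal projection of $b_j$ onto $\mathcal D_N$ has trace zero. The unitary group of $\mathcal D_N$ acts irreducibly, by conjugation, on the matrices of trace zero. So Schur's orthogonality relations give
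$$\int|\tr(va_Nv^*b_j)|^2\,dv\leqslant\frac{\|a\|^2\|b_j\|_2^2}{N^2-1},$$
where $dv$ is the Haar probability measure. Sum over $j$ and take $N$ large. We obtain a unitary $v\in\mathcal M_q$ that satisfies the required strict inequalities.

Write $v=e^{iX}$ with $X\in\mathcal M_q$ self-adjoint. By Kaplansky's density theorem, $X$ is the strong limit of a bounded net of self-adjoint elements $X_\alpha\in\A_q$. Then $\|e^{iX_\alpha}-v\|_2\to0$, so one of the unitaries $e^{iX_\alpha}$ satisfies the same inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $\mathcal S_q$ be the closed span in Proposition \ref{higher}. Choose a basis $h_1,\dots,h_r$ of $\mathcal N$ and put $b_j=JT_{h_j}J^*$. These elements have trace zero by \eqref{tracezero}. All norms on the finite dimensional space $\A_q/\mathcal S_q$ are equivalent, so
$$\operatorname{dist}(a',\mathcal S_q)\leqslant C\sum_{j=1}^r|\tau(a'b_j)|,\qquad a'\in\A_q.$$
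Lemma \ref{mixing} gives a unitary $v$ with $\operatorname{dist}(vav^*,\mathcal S_q)<\varepsilon$. Hence $\|P_q(V+iV')P_q-vav^*\|<\varepsilon$ for some $V,V'\in\V(\Omega)$. Taking real parts proves the estimate. If $q=0$, then $\mathcal N=\{0\}$ and no conjugation is needed.
\end{proof}

\section{Spectral bands of weak potentials}\label{Weak}
Suppose that a weak potential splits the level $E_q$ into several isolated parts. Their classes then have positive traces and add up to $[P_q]$. The main result of this section says that there is no other restriction, either on the classes or on their order along the energy axis.

\begin{thm}\label{weak}
Let $0\leqslant q<B-\frac12$, and let $I$ be a compact interval which contains $E_q$ in its interior and no other point of $\spec(H_B)$. Suppose that $x_1,\dots,x_m\in K_0(\A)$ satisfy
$$\tau(x_j)>0\quad(1\leqslant j\leqslant m),\qquad x_1+\cdots+x_m=[P_q].$$
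Let $I_1,\dots,I_m$ be disjoint nonempty bounded open intervals. Then there are $V\in\V(\Omega)$ and $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$,
$$\spec(H_B+\lambda V)\cap I\subset\bigcup_{j=1}^m(E_q+\lambda I_j),$$
and the spectral projection of $H_B+\lambda V$ for $E_q+\lambda I_j$ has class $x_j$.
\end{thm}

We use the following theorem of Raum, Thiel and Vilalta.

\begin{thm}[{\cite[Theorem A and Corollary 2.1]{RTV}}]\label{comparison}
Let $G$ be a selfless group with the rapid decay property, and let $\sigma$ be a unimodular $2$-cocycle on $G$. Then $C_r^*(G,\sigma)$ is simple and has strict comparison, and its canonical trace is its only quasitracial state.
\end{thm}

Our group $\Gamma$ is non-elementary word hyperbolic and has no nontrivial finite normal subgroup. It is therefore selfless by \cite[Theorem 3.3]{AGKP}. It has the rapid decay property by \cite{Jol}. We need Theorem \ref{comparison} only in the following form:
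\begin{quote}
If $p,p'\in\A$ are projections and $\tau(p)<\tau(p')$, then $p$ is Murray--von Neumann equivalent in $\A$ to a subprojection of $p'$.
\end{quote}

\begin{lem}\label{split}
Let $Q\in\A$ be a projection. If $\tau(x_j)>0$ and $x_1+\cdots+x_m=[Q]$, then $Q$ is a sum of mutually orthogonal projections $p_j\in\A$ with $[p_j]=x_j$.
\end{lem}
\begin{proof}
Write $x_j=[p']-[p]$. Since $\tau(p)<\tau(p')$, we may assume that $p\leqslant p'$. So $x_j$ is the class of the projection $p'-p$. Suppose that $j<m$ and that $p_1,\dots,p_{j-1}$ have been chosen. Then
$$\tau(x_j)<\tau(Q-p_1-\cdots-p_{j-1}),$$
so $Q-p_1-\cdots-p_{j-1}$ has a subprojection $p_j$ of class $x_j$. Finally, take $p_m=Q-p_1-\cdots-p_{m-1}$.
\end{proof}

We state the perturbation argument for a general periodic Hamiltonian, because it will be used again in Section \ref{All}.

\begin{lem}\label{perturb}
Let $H$ be a periodic Hamiltonian, and let $I$ be a compact interval with $\spec(H)\cap I=\{E\}$, where $E$ is an interior point of $I$. Suppose that the eigenprojection $Q$ at $E$ is a sum of orthogonal projections $p_1,\dots,p_m\in\A$. Let the intervals $(t_j-\varepsilon,t_j+\varepsilon)$ be disjoint, and let $V\in\V$ satisfy
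$$\Big\|QVQ-\sum_{j=1}^mt_jp_j\Big\|<\varepsilon.$$
Then, for all small $\lambda>0$, the spectrum of $H+\lambda V$ in $I$ is covered by the intervals $E+\lambda(t_j-\varepsilon,t_j+\varepsilon)$, and the $j$th spectral projection has class $[p_j]$.
\end{lem}
\begin{proof}
Put $H^\lambda=H+\lambda V$, and let $Q_\lambda$ be its spectral projection for $I$. For small $\lambda$, the endpoints of $I$ are not in the spectrum, so $Q_\lambda\in\A$ by Lemma \ref{calculus}. We expand the resolvent on the circle with diameter $I$. Since $(\zeta-H)^{-1}-Q/(\zeta-E)$ is holomorphic inside this circle, we get $Q_\lambda=Q+O(\lambda)$ and
$$(H^\lambda-E)Q_\lambda=\frac1{2\pi i}\oint(\zeta-E)(\zeta-H^\lambda)^{-1}d\zeta=\lambda QVQ+O(\lambda^2)$$
in norm. Let $Y_\lambda=Q_\lambda(QQ_\lambda Q)^{-1/2}$, where the inverse is taken in $Q\A Q$. This is a partial isometry in $\A$ from $Q$ to $Q_\lambda$, and $Y_\lambda=Q+O(\lambda)$. Thus
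$$a_\lambda:=\lambda^{-1}Y_\lambda^*(H^\lambda-E)Q_\lambda Y_\lambda=QVQ+O(\lambda).$$
For small $\lambda$, the element $a_\lambda\in Q\A Q$ is at distance less than $\varepsilon$ from $a=\sum t_jp_j$. Along the segment from $a$ to $a_\lambda$, the spectrum in $Q\A Q$ stays in $\bigcup_j(t_j-\varepsilon,t_j+\varepsilon)$. The spectral projections for these intervals vary continuously in norm, so their classes are constant. Conjugation by $Y_\lambda$ gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Choose $t_j$ and $\varepsilon>0$ with $(t_j-\varepsilon,t_j+\varepsilon)\subset I_j$. By Lemma \ref{split}, write $P_q=\sum p_j$ with $[p_j]=x_j$. Theorem \ref{density}, applied to $\sum t_jp_j$, gives $V\in\V(\Omega)$ and a unitary $v\in\A_q$ with
$$\Big\|P_qVP_q-\sum_{j=1}^mt_j\,vp_jv^*\Big\|<\varepsilon .$$
Since $[vp_jv^*]=x_j$, the theorem follows from Lemma \ref{perturb}.
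\end{proof}

In terms of numerical invariants, we obtain the following.

\begin{cor}\label{numbers}
Let $B>\frac12$, and let $\mathcal U$ be a neighborhood of $0$ in $\V(\Omega)$ for the $C^\infty$ topology.
\begin{itemize}
\item[(1)] If $c,k\in\mathbb Z$ and $0<c\nu_0+k/\ell<\nu_0$, then for some $V\in\mathcal U$ the operator $H_B+V$ has a gap with integrated density of states $c\nu_0+k/\ell$ and Hall index $c$. If $\nu_0>1/\ell$, every integer $c$ occurs.
\item[(2)] If the flux is irrational, then for every $m$ and every Landau level, some $V\in\mathcal U$ splits that level into at least $m$ components.
\item[(3)] If $\tau(K_0(\A))=\kappa\mathbb Z$ with $\kappa>0$, then the largest number of components into which a weak potential can split $E_q$ is exactly $\nu_q/\kappa$.
\end{itemize}
\end{cor}
\begin{proof}
For (1), take $x$ from Proposition \ref{classes}. Apply Theorem \ref{weak} with $q=0$, $x_1=x$, $x_2=[P_0]-x$, $I_1=(-2,-1)$ and $I_2=(1,2)$. Then $[H_B+\lambda V,E_0]=x$ for small $\lambda>0$. If $\nu_0>1/\ell$, the interval $(0,\nu_0)$ meets every coset of $\frac1\ell\mathbb Z$.

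For (2), the group $\tau(K_0(\A))$ contains $1$ and the irrational number $\nu_0$, so it is dense. Choose $x$ with $0<\tau(x)<\nu_q/m$, and apply Theorem \ref{weak} with $x_1=\cdots=x_{m-1}=x$ and $x_m=[P_q]-(m-1)x$.

For (3), the same choice with $\tau(x)=\kappa$ and $m=\nu_q/\kappa$ gives at least $m$ components. Conversely, every nonempty isolated part of the spectrum in $I$ has a spectral projection of trace at least $\kappa$, while the total trace is $\nu_q$.
\end{proof}

For a surface group and a rational flux with reduced denominator $r$, one has $\kappa=1/r$ by \cite{CHMM}. So in this case the exact number in (3) is $r\nu_q$.

\section{Spectral gaps of arbitrary potentials}\label{All}
In this last section we allow variable magnetic fields and large potentials, and we prove \eqref{converse}. Note that $\nu_0=\theta-\frac{|\chi|}2$ depends only on $\Gamma$ and the flux.

\begin{thm}\label{all}
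Let $B>\frac12$ and $\varphi\in\V$. Suppose that $x\in K_0(\A)$ satisfies $k<\tau(x)<k+\nu_0$ for some integer $k\geqslant0$. Then there is $V\in\V$ such that
$$0\notin\spec(H_{B,\varphi}+V)\qquad\text{and}\qquad[H_{B,\varphi}+V,0]=x.$$
In particular, \eqref{converse} holds whenever $\theta>1+\frac{|\chi|}2$.
\end{thm}

The case $k=0$ will follow from the preceding sections. To raise $k$, we show that a periodic array of narrow wells adds $\mathbf e$ to the label of a given gap.

If $S\in1+M_n(\A)$ is self-adjoint and invertible, then its negative spectral projection belongs to $M_n(\A)$. We denote the class of this projection by $n_-(S)\in K_0(\A)$. It is additive under direct sums and constant along norm continuous paths of such operators. The next lemma is the Birman--Schwinger principle with values in $K_0(\A)$.

\begin{lem}\label{BS}
Let $H$ be an invertible periodic Hamiltonian, let $W\in\V$ be nonnegative, and put $K=W^{1/2}H^{-1}W^{1/2}\in\A$. If $1-K$ is invertible, then so is $H-W$, and
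$$[H-W,0]=[H,0]+n_-(1-K).$$
\end{lem}
\begin{proof}
Choose $C$ with $H-W+C\geqslant1$. For $0\leqslant t\leqslant1$, let
$$G_t=(H-tW+C)^{-1/2},\qquad S_t=1-G_t\big(C+(1-t)W\big)G_t .$$
By Lemma \ref{calculus}, $S_t$ is a norm continuous path in $1+\A$. Put
$$S=1-CG_0^2=H(H+C)^{-1},\qquad X=W^{1/2}G_0.$$
Then $n_-(S)=[H,0]$, $XS^{-1}X^*=K$ and $S-X^*X=S_0$. We have the two factorizations
$$\begin{pmatrix}S&X^*\\X&1\end{pmatrix}
=\begin{pmatrix}1&0\\XS^{-1}&1\end{pmatrix}\begin{pmatrix}S&0\\0&1-K\end{pmatrix}\begin{pmatrix}1&S^{-1}X^*\\0&1\end{pmatrix}
=\begin{pmatrix}1&X^*\\0&1\end{pmatrix}\begin{pmatrix}S_0&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\X&1\end{pmatrix}.$$
They show that $S_0$ is invertible. Shrinking the off-diagonal entries of the triangular factors to zero, we get
$$n_-(S_0)=n_-(S)+n_-(1-K).$$

Each $G_t$ is an isomorphism from $L^2$ onto the form domain of $H$. Moreover, $\langle S_t\psi,\psi\rangle$ is the value of the quadratic form of $H-W$ at $G_t\psi$. Hence $S_t=Z_t^*S_0Z_t$, where $Z_t=G_0^{-1}G_t$ is bounded and invertible. So every $S_t$ is invertible, and $n_-(S_1)=n_-(S_0)$. Since $S_1=(H-W)(H-W+C)^{-1}$, the lemma follows.
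\end{proof}

\begin{prop}\label{wells}
Let $H=H_{B,\varphi}+V$ be an invertible periodic Hamiltonian. There is $W\in\V(\Omega)$ such that $H-W$ is invertible and
$$[H-W,0]=[H,0]+\mathbf e .$$
\end{prop}
\begin{proof}
Choose $z_0\in\Omega$ with trivial stabilizer. For small $r>0$, let $D_r$ be the disc of radius $r$ about $z_0$. Choose $\rho_r\in C_c^\infty(D_r)$ with
$$0\leqslant\rho_r\leqslant r^{-2},\qquad\int\rho_r\,d\mu=1.$$
Put $\xi_r=\rho_r^{1/2}$, $e_r=\Theta(\xi_r,\xi_r)$ and $W_r=\sum_\gamma\rho_r\circ\gamma^{-1}$. Then $e_r$ is a projection of class $\mathbf e$. We claim that, in norm,
\begin{equation}\label{log}
W_r^{1/2}H^{-1}W_r^{1/2}=\frac{\log(1/r)}{2\pi}\,e_r+O(1),\qquad r\to0.
\end{equation}

Let $G=(H_{B,\varphi}+2)^{-1}$. By the diamagnetic inequality, the kernels of $G$ and $G^2$ are dominated by those of $(2-\Delta)^{-1}$ and $(2-\Delta)^{-2}$. The latter two are $O\big((1+d)e^{-2d}\big)$ at large distance $d$, and the second is bounded. Hence, for each $\delta>0$,
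\begin{equation}\label{decay}
|G^2(z,w)|\leqslant Ce^{-\frac32d(z,w)}\ \text{ for all }z,w,\qquad|G(z,w)|\leqslant C_\delta e^{-\frac32d(z,w)}\ \text{ if }d(z,w)\geqslant\delta .
\end{equation}
Near $z_0$, the local parametrix of a second order elliptic operator gives
\begin{equation}\label{local}
G(z,w)=\frac1{2\pi}\log\frac1{d(z,w)}+O(1).
\end{equation}

View $W_r^{1/2}GW_r^{1/2}$ and $W_r^{1/2}G^2W_r^{1/2}$ as block matrices on $\bigoplus_\gamma L^2(\gamma D_r)$. Since $\|\xi_r\|=1$, the norm of a block is at most the supremum of $|G|$, respectively $|G^2|$, on the corresponding product of discs. A ball of radius $t$ contains $O(e^t)$ points of $\Gamma z_0$, so
$$\sum_\gamma e^{-\frac32d(z_0,\gamma z_0)}<\infty.$$
By \eqref{decay} and the Schur test, the operator $W_r^{1/2}G^2W_r^{1/2}$ and the off-diagonal part of $W_r^{1/2}GW_r^{1/2}$ are bounded uniformly in $r$. In particular, $\|GW_r^{1/2}\|=O(1)$.

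By \eqref{local}, the diagonal block of $W_r^{1/2}GW_r^{1/2}$ on $L^2(D_r)$ has the kernel
$$\frac{\log(1/r)}{2\pi}\xi_r(z)\xi_r(w)+\xi_r(z)\xi_r(w)\Big(\frac1{2\pi}\log\frac r{d(z,w)}+O(1)\Big).$$
The second term has bounded Hilbert--Schmidt norm, because $\rho_r\leqslant r^{-2}$. The other diagonal blocks are the conjugates of this one by the operators $U_\gamma$. This proves \eqref{log} with $G$ in place of $H^{-1}$. The resolvent identity gives
$$H^{-1}=G+G\big[(V-2)H^{-1}(V-2)-(V-2)\big]G,$$
and the operator in brackets is bounded. Since $\|GW_r^{1/2}\|=O(1)$, we obtain \eqref{log}.

Now take $W=4\pi W_r/\log(1/r)$. In the notation of Lemma \ref{BS}, we have $1-K=1-2e_r+o(1)$. For small $r$ this operator is invertible, and $n_-(1-K)=[e_r]=\mathbf e$. Lemma \ref{BS} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We first produce an isolated eigenvalue by the Aharonov--Casher factorization. Let $D$ be the closure of $e^{-\varphi}L_Be^{\varphi}$ on $C_c^\infty(\HH)$. A direct computation shows that
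$$H:=H_{B,\varphi}-(B+\Delta\varphi)=D^*D .$$
This is a periodic Hamiltonian. The closure of $L_B$ has closed range, because $B$ is isolated in $\spec(H_B)$. So $D$ has closed range as well. Hence $0$ is an isolated eigenvalue at the bottom of $\spec(H)$, with eigenspace $e^{-\varphi}\mathcal H_B$. Let $Q$ be its eigenprojection, and put
$$A=(P_0e^{-2\varphi}P_0)^{-1/2}\in\A_0,\qquad Y=e^{-\varphi}A\in\A .$$
Then $Y^*Y=P_0$ and $YY^*=Q$, so $\tau(Q)=\nu_0$. Moreover,
$$Y^*V'Y=A\,T_{e^{-2\varphi}V'}\,A,\qquad V'\in\V.$$
The element $A$ is invertible in $\A_0$. By the case $q=0$ of Theorem \ref{density}, the operators $QV'Q$ with $V'\in\V$ are therefore dense in the self-adjoint part of $Q\A Q$.

Let $x_1=x-k\mathbf e$ and $x_2=[Q]-x_1$. Both classes have positive trace. By Lemma \ref{split}, $Q=p_1+p_2$ with $[p_j]=x_j$. Choose $V'\in\V$ with $\|QV'Q-(p_2-p_1)\|<\frac12$. By Lemma \ref{perturb}, for small $\lambda>0$ the operator $H+\lambda V'$ is invertible and
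$$[H+\lambda V',0]=x-k\mathbf e .$$
Applying Proposition \ref{wells} $k$ times gives the required potential.

If $\theta>1+\frac{|\chi|}2$, then $\nu_0>1$, and the intervals $(k,k+\nu_0)$ cover $(0,\infty)$. So every class of positive trace is a label. The class $0$ is the label of any energy below the spectrum. Conversely, a nonzero Fermi projection has positive trace, since $\tau$ is faithful. This proves \eqref{converse}.
\end{proof}

\noindent\textbf{Remark.} Some assumption on the field is necessary in \eqref{converse}. Let $B=0$ and $\varphi=0$. Then every Fermi projection $Q$ commutes with complex conjugation. Hence $\ind(QuQ)=\ind(Q\overline uQ)=-\ind(QuQ)$, and $\Ch(Q)=0$. On the other hand, the cocycle is trivial for $B=1$, and multiplication by the unimodular function $\sum_\gamma U_\gamma^11_F$ carries $\A^0$ onto $\A^1$. It preserves $\tau$ and $\Ch$. So by Proposition \ref{classes}, $K_0(\A^0)$ contains a class with positive trace and Hall index $1$. We do not know the smallest flux threshold for which \eqref{converse} holds.\vspace{2mm}

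We close with the consequence for the Kubo conductance. By \cite{CHMM,MM2}, its value in a gap is the image of the label under a surjective homomorphism $K_0(\A)\to|\chi|\mathbb Z$, namely the pairing with the area cocycle of $\Gamma$. This homomorphism vanishes on $\mathbf e$, see also \cite{KMS}.

\begin{cor}\label{Kubo}
Fix a smooth $\Gamma$-invariant magnetic field with flux $\theta>1+\frac{|\chi|}2$. Then every element of $|\chi|\mathbb Z$ is the Kubo conductance in a spectral gap of $H_{B,\varphi}+V$ for some $V\in\V$. If the field is constant, then $V$ can be chosen in any $C^\infty$ neighborhood of $0$ in $\V(\Omega)$.
\end{cor}
\begin{proof}
Choose a class $x$ with the given conductance. After adding an integer multiple of $\mathbf e$, we may assume that $0<\tau(x)\leqslant1<\nu_0$. The first assertion follows from Theorem \ref{all}. The second follows from Theorem \ref{weak} with $q=0$, $x_1=x$ and $x_2=[P_0]-x$, where $I_1$ lies to the left of $I_2$.
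\end{proof}

\end{document}
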